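\documentclass[12pt]{article}

\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tminor}{\tau_{\texttt{N-minor}}}
\newcommand{\tcrk}{\tau_{\texttt{crk=c}}}
\newcommand{\tconn}{\tau_{\texttt{k-conn}}}
\newcommand{\tcrt}{\tau_{\texttt{k-crt}}}

\title{Short proofs for random representable matroids:\\ minors, connectivity and the critical number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gao, Mausberg and Nelson considered the matroid represented by a growing sequence of independent uniform vectors in $\FF_q^n$. They determined when it acquires a given small minor, when it becomes vertically $k$-connected for $k=o(n)$, and when its critical number exceeds $k$. We give short, self-contained proofs of these theorems. Each proof applies in a wider range than the original one. In particular, we obtain the connectivity threshold for $k$ linear in $n$, which they left open.
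\end{abstract}

\section{Introduction}

Since the work of Erd\H{o}s and R\'enyi~\cite{ER}, a standard way to study a random structure has been to build it one element at a time and to ask when a given property first holds. For representable matroids, a natural process of this kind comes from the random matrix model of Kelly and Oxley~\cite{KO}. Fix a prime power $q$, and let $v_1,v_2,\ldots$ be independent uniform vectors in $\FF_q^n$. Write $A_m=[v_1,\ldots,v_m]$, and let $M[A_m]$ be the column matroid of $A_m$. An event holds asymptotically almost surely (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

The principal theorems of Gao, Mausberg and Nelson~\cite{GMN} on this process concern minors (their Theorems 3 and 4), vertical connectivity (Theorem 19) and the critical number (Theorem 20). We reprove all four in full, using only linear algebra and the inequalities of Markov and Chebyshev. Their further results, on circuits, on projective geometries of growing rank, and on monotonicity and Tutte connectivity, are neither used nor revisited. The next three subsections state the theorems and explain what has become simpler.

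\subsection{Minors}

For an $\FF_q$-representable matroid $N$, let $\tminor$ be the first step at which $M[A_m]$ has an $N$-minor. Let $\tcrk$ be the first step at which the co-rank $m-\rk(A_m)$ reaches $c$. Altschuler and Yang~\cite{AY} showed that $\tminor-n$ is bounded in probability when $N$ is fixed and not free. The following theorem is much more precise.

\begin{thm}\label{thm:minor}
Let $N$ be an $\FF_q$-representable matroid with rank $r$ and co-rank $c\ge1$.
\begin{enumerate}[(a)]
\item If $rq^c=o(n)$, then a.a.s.\ $\tminor=\tcrk$.
\item If $N$ and the integer $k$ are fixed, then $\pr(\tminor=n+k)\to C_{c,k}$, where $C_{c,k}=0$ for $k>c$, and
\[
C_{c,k}=q^{-c(c-k)}\,\frac{\prod_{j=c-k+1}^{\infty}(1-q^{-j})}{\prod_{j=1}^{c-1}(1-q^{-j})}\qquad\text{for } k\le c.
\]
\end{enumerate}
\end{thm}

Part (a) is~\cite[Theorem 4]{GMN}, where the stronger hypothesis $rq^{rc}=o(n)$ is assumed. We expose the columns in the same way as~\cite{GMN}. We then find the rows of a representation of $N$ one at a time, which removes the division into blocks. Part (b) is~\cite[Theorem 3]{GMN} with the constant in closed form (see Remark~\ref{rem:constant}). Here the generating functions of~\cite{GMN} are replaced by the classical count of matrices of given rank~\cite{Landsberg}. The proof is in Section~\ref{sec:minor}.

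\subsection{Connectivity}

A partition $(X,Y)$ of the ground set of a matroid $M$ is a \emph{vertical $j$-separation} if
\[
\rk(X)+\rk(Y)-\rk(M)<j\le\min\{\rk(X),\rk(Y)\}.
\]
The \emph{vertical connectivity} $\kappa(M)$ is the least $j$ for which there is such a partition, or $\infty$ if there is none. Let $\tconn$ be the least $m\ge2$ with $\kappa(M[A_m])\ge k$. (We exclude $m=1$ because a single element cannot be separated.) Kordecki and {\L}uczak~\cite{KL} treated constant $k$, and Kelly and Oxley~\cite{KO} gave an upper bound for linear $k$. For $0<t<1$ and $\alpha\ge0$, put
\[
F_t(\alpha)=t\log\frac{1+\alpha}{t}+(1+\alpha-t)\log\frac{1+\alpha}{1+\alpha-t}+t\log(q-1)-\alpha\log q.
\]

\begin{thm}\label{thm:conn}
\begin{enumerate}[(a)]
\item If $k\to\infty$ and $k=o(n)$, then a.a.s.\ $\tconn-n\sim k\log_q(n/k)$.
\item Let $0<t<1$ be fixed. There is $\alpha_t>0$ such that $F_t$ is positive on $[0,\alpha_t)$ and negative on $(\alpha_t,\infty)$. If $k\sim tn$, then a.a.s.\ $\tconn\sim(1+\alpha_t)n$.
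\end{enumerate}
\end{thm}

Part (a) and the lower bound in (b) form~\cite[Theorem 19]{GMN}. The upper bound in (b) answers the question posed after that theorem; we know of no earlier solution.

The upper bound in~\cite{GMN} is obtained by importing a two-parameter estimate from~\cite{KO} and maximising it. We observe instead that the smaller side of a separation is nearly independent. Consequently, a separation of order less than $k$ yields a hyperplane that misses at most $k+O(1)$ columns. What remains is the usual Gilbert--Varshamov computation for the minimum distance of a random linear code, as in Barg and Forney~\cite{BF}. The lower bound uses the same kind of separation as~\cite{GMN}, but we count pairwise independent events, so no correlation has to be estimated. The proof is in Section~\ref{sec:conn}.

\subsection{Critical number}

Call a subspace of $\FF_q^n$ \emph{clear} at step $m$ if it contains no nonzero column of $A_m$. The \emph{critical number} of $M[A_m]$ is the least codimension of a clear subspace. This is the usual definition when there is no zero column, and otherwise it amounts to deleting the loops. The critical number never decreases. It grows by at most one per step, since a clear subspace has a hyperplane avoiding any given nonzero vector. Let $\tcrt$ be the step at which it reaches $k+1$.

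\begin{thm}\label{thm:crit}
Let $1\le k\le n-1$ and $p=q^{-k}-q^{-n}$. Then a.a.s.
\[
\tcrt\sim-\frac{k(n-k)\log q}{\log(1-p)}.
\]
If $k\le n-\log_qn-\log_q\log n-\omega(1)$, then a.a.s.\ no zero column appears by step $\tcrt$, and $\tcrt\sim-k(n-k)\log q/\log(1-q^{-k})$.
\end{thm}

The second assertion is~\cite[Theorem 20]{GMN}, and the first extends it to every $k$. Like~\cite{GMN}, we apply the second moment method to clear subspaces. The proof there counts subspaces exactly by their intersections. It treats separately the ranges where $k$ is bounded, below $n/2$, near $n/2$ and above $n/2$, as well as the case $(q,k)=(2,1)$. We note that the correlation between two subspaces is a log-convex function of the dimension of their intersection. With this fact a crude count is enough, and one computation covers all $q$ and $k$. The proof is in Section~\ref{sec:crit}.

\subsection{Other related work}

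Hao, Huang, Livshyts and Tikhomirov~\cite{HHLT} describe the distribution of the minimum distance of a random linear code far more precisely than we need. Union bounds on the ranks of all large submatrices, in the spirit of Lemma~\ref{lem:rank} below, were used by Lee, Lee and Oum~\cite{LLO} for the rank-width of random graphs. Kim, Lund, Pham and Yoo~\cite{KLPY} found the threshold for a random set to meet all affine flats of a fixed dimension as $q\to\infty$, and Gruica, Ravagnani, Sheekey and Zullo~\cite{GRSZ} studied an averaged form of the critical problem. For labelled minors of uniformly random binary matroids, see Ascoli et al.~\cite{AFFMP}.

\section{Preliminary}

Our matroid terminology follows Oxley~\cite{Oxley}. Logarithms without a base are natural. Implied constants may depend on $q$ and on other fixed parameters. The statement ``a.a.s.\ $X\sim x$'' means that a.a.s.\ $|X-x|\le\eps x$ for each fixed $\eps>0$. The \emph{weight} of a vector is its number of nonzero entries.

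For $s\le n$, the vectors $v_1,\ldots,v_s$ are linearly dependent with probability at most
\begin{equation}\label{eq:indep}
\sum_{i=0}^{s-1}q^{i-n}\le q^{s-n}.
\end{equation}
The number of $j$-dimensional subspaces of $\FF_q^{s+j}$ is
\begin{equation}\label{eq:gauss}
\gbinom{s+j}{j}_q=q^{sj}\prod_{i=1}^{j}\frac{1-q^{-s-i}}{1-q^{-i}}\le4q^{sj},
\end{equation}
where the inequality holds because $\prod_{i\ge1}(1-2^{-i})>1/4$. We use Chebyshev's inequality in the form $\pr(Z=0)\le\ex Z^2/(\ex Z)^2-1$. For a sum $Z$ of pairwise independent indicators, this gives $\pr(Z=0)\le1/\ex Z$.

\section{Minors}\label{sec:minor}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
(a) Deletion and contraction do not increase the co-rank, so $\tminor\ge\tcrk$. Let $m=\tcrk$, and let $B$ consist of the columns of $A_m$ that are not spanned by earlier columns. Then $B$ is a basis of $M[A_m]$, and there are $c$ other columns. Taking coordinates with respect to $B$, in order of arrival, we represent $M[A_m]$ by a matrix $[I\mid R]$ in which $R$ has $c$ columns.

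Condition on the positions and values of the columns in $B$, and on $m$. The other $c$ columns are then independent random vectors, each uniform in the span of the members of $B$ that precede it. By~\eqref{eq:indep}, we may assume that the first $h=\lfloor n/2\rfloor$ columns belong to $B$. The first $h$ rows of $R$ are therefore independent and uniform in $\FF_q^c$.

Represent $N$ by $[I_r\mid R_N]$. Contracting a column of $I$ deletes the corresponding row of $R$. Hence $N$ is a minor of $M[A_m]$ if the $r$ rows of $R_N$ occur as a subsequence of the rows of $R$. In a sequence of independent uniform vectors of $\FF_q^c$, the expected time to see $r$ prescribed vectors in order is $rq^c$. By Markov's inequality, the first $h$ rows fail to contain them with probability at most $rq^c/h=o(1)$.

(b) By (a), we may replace $\tminor$ by $\tcrk$. Put $s=n+k-c$. We have $\tcrk=n+k$ exactly when $A_{n+k-1}$ has rank $s$ and its columns span $v_{n+k}$. This is impossible if $k>c$, so let $k\le c$. An $n\times(s+c-1)$ matrix of rank $s$ is specified by its $(c-1)$-dimensional kernel and an injective linear map from the quotient to $\FF_q^n$. Thus
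\[
\pr(\tcrk=n+k)=\gbinom{s+c-1}{c-1}_q\,\frac{\prod_{i=0}^{s-1}(q^n-q^i)}{q^{n(s+c-1)}}\cdot q^{s-n}.
\]
By the equality in~\eqref{eq:gauss}, the right side is asymptotic to
\[
q^{c(s-n)}\,\frac{\prod_{j=n-s+1}^{n}(1-q^{-j})}{\prod_{j=1}^{c-1}(1-q^{-j})},
\]
which tends to $C_{c,k}$ because $n-s=c-k$.
\end{proof}

\begin{remark}\label{rem:constant}
The limit derived in~\cite{GMN} is $q^{k-c}\prod_{j>c-k}(1-q^{-j})$ multiplied by
\[
\sum_{i=0}^{c-1}\frac{[z^{c-1-i}]\prod_{j=0}^{c-k-1}(1-zq^{-j})}{\prod_{j=1}^{i}(1-q^{-j})}.
\]
(The statement of their Theorem 3 has an extra outer summation sign, which does not appear in its proof and is a misprint.) Euler's identity~\cite[Corollary 2.2]{Andrews} says that $\prod_{j\ge0}(1-zq^{-j})^{-1}=\sum_{i\ge0}z^i/\prod_{j=1}^i(1-q^{-j})$. Applying it twice shows that the sum above equals
\[
[z^{c-1}]\prod_{j\ge c-k}(1-zq^{-j})^{-1}=\frac{q^{-(c-1)(c-k)}}{\prod_{j=1}^{c-1}(1-q^{-j})}.
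\]
So the two constants agree.
\end{remark}

\section{Connectivity}\label{sec:conn}

For each nonzero $y\in\FF_q^n$, the vector $y^TA_m$ is uniform in $\FF_q^m$, and its weight is the number of columns outside the hyperplane $y^\perp$. Hence the expected number of nonzero $y$ for which this weight is at most $w$ is less than
\[
\mu(m,w):=q^{n-m}\sum_{0\le j\le w}\binom mj(q-1)^j.
\]
We show that both bounds on $\tconn$ are governed by this quantity. Throughout, $m\ge n$.

\begin{lemma}\label{lem:rank}
A.a.s.\ every set $X$ of columns of $A_m$ satisfies $(|X|-\rk(X))(n-\rk(X))\le2m$.
\end{lemma}

\begin{proof}
There are $3^m$ pairs of sets $B\subseteq X$ of column indices. For each pair, $B$ spans $X$ with probability at most $q^{-(|X|-|B|)(n-|B|)}$. Taking $B$ to be a basis of $X$, we see that the assertion fails with probability at most $3^mq^{-2m}\le(3/4)^m$.
\end{proof}

\begin{lemma}\label{lem:upper}
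Let $k<n$ and $w=k+4m/(n-k)$. If $\mu(m,w)\to0$, then a.a.s.\ $\kappa(M[A_m])\ge k$.
\end{lemma}

\begin{proof}
A.a.s.\ the conclusion of Lemma~\ref{lem:rank} holds and every hyperplane misses more than $w$ columns; in particular $\rk(A_m)=n$. Assume this, and suppose that $(X,Y)$ is a vertical $j$-separation with $j<k$ and $\rk(X)\le\rk(Y)$. Then $\rk(Y)<n$ and $\rk(X)+\rk(Y)\le n+k-2$. It follows that $n-\rk(X)\ge(n-k)/2$, so Lemma~\ref{lem:rank} gives $|X|-\rk(X)\le4m/(n-k)$.

Add $n-1-\rk(Y)$ columns of $X$ to $Y$ so that the resulting set spans a hyperplane. The number of columns outside this hyperplane is at most
\[
|X|-\big(n-1-\rk(Y)\big)=\big(|X|-\rk(X)\big)+\big(\rk(X)+\rk(Y)-n+1\big)\le w,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $k\ge2$ and $n-k\to\infty$. If $\mu(m-1,k-2)\to\infty$, then a.a.s.\ $\kappa(M[A_s])<k$ for all $2\le s\le m$.
\end{lemma}

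\begin{proof}
Condition on a nonzero value of $v_1$. Any two of the $q^{n-1}$ vectors $y$ with $y^Tv_1=1$ are linearly independent, so the corresponding uniform vectors $y^T[v_2,\ldots,v_m]$ are pairwise independent. The expected number of them with weight at most $k-2$ is $\mu(m-1,k-2)/q\to\infty$. So a.a.s.\ some hyperplane $H$ misses $v_1$ and at most $k-2$ other columns of $A_m$. By~\eqref{eq:indep}, a.a.s.\ $v_1,\ldots,v_k$ are also linearly independent.

For $2\le s\le k$, the matroid $M[A_s]$ is then free and has vertical connectivity $1$. For $k<s\le m$, let $X$ be the set of columns of $A_s$ outside $H$, and let $Y$ be the set of the others. Neither set spans $M[A_s]$, since $|X|<k\le\rk(A_s)$ and $v_1\notin H$. Therefore $j=\rk(X)+\rk(Y)-\rk(A_s)+1$ is at most $\min\{\rk(X),\rk(Y)\}<k$, and $(X,Y)$ is a vertical $j$-separation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
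In both parts $n-k=\Theta(n)$, and we shall take $m=\Theta(n)$. So $w=k+O(1)$ in Lemma~\ref{lem:upper}, and it suffices to estimate $\mu=\mu(m',k')$ for integers $m'=m+O(1)$ and $k'=k+O(1)$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, a.a.s.\ $\tconn\le m$ if every such $\mu$ tends to $0$, and a.a.s.\ $\tconn>m$ if every such $\mu$ tends to $\infty$.

(a) Fix $0<\eps<1$ and let $m=n+\lfloor(1\pm\eps)k\log_q(n/k)\rfloor$, so that $m\sim n$. The sum defining $\mu$ lies between $(m'/k')^{k'}$ and $(eqm'/k')^{k'}$. Hence
\[
\log\mu=k'\log(m'/k')-(m'-n)\log q+O(k)=(\mp\eps+o(1))\,k\log(n/k)\to\mp\infty.
\]

(b) We have $F_t(0)>0$, and $F_t'(\alpha)=\log\frac{1+\alpha}{1+\alpha-t}-\log q$ decreases to $-\log q$. So $\alpha_t$ exists, and $F_t'(\alpha)<0$ for $\alpha>\alpha_t$. Fix $\alpha>0$ and let $m=\lfloor(1+\alpha)n\rfloor$. By Stirling's formula, the last term of $\mu$ is
\[
q^{n-m'}\binom{m'}{k'}(q-1)^{k'}=\exp\big((F_t(\alpha)+o(1))n\big).
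\]
Thus $\mu\to\infty$ if $\alpha<\alpha_t$. If $\alpha>\alpha_t$, then $F_t'(\alpha)<0$, which says that $t/(1+\alpha)<1-1/q$. As $\binom{m'}{j}(q-1)^j$ increases for $j\le(1-1/q)m'$, the last of the $O(n)$ terms is then the largest, and $\mu\to0$.
\end{proof}

\section{Critical number}\label{sec:crit}

Put $\ell=n-k$, $a=\min\{k,\ell\}$ and $b=\max\{k,\ell\}$. Then $a+b=n$ and $ab=k\ell\ge n-1$. We have $\tcrt>m$ exactly when some $\ell$-dimensional subspace is clear at step $m$. A given one contains $pq^n$ nonzero vectors, so it is clear with probability $(1-p)^m$; note that $p<1/2$. Two of them that meet in dimension $\ell-d$ cover $2q^\ell-q^{\ell-d}-1$ nonzero vectors. They are therefore both clear with probability $(1-p)^{2m}\rho(d)^m$, where
\[
\rho(d)=\frac{\gamma+q^{-k-d}}{(1-p)^2},\qquad\gamma=1-2q^{-k}+q^{-n}>0.
\]

\begin{lemma}\label{lem:rho}
For $0\le d\le a$, we have $\rho(d)\le1+4pq^{-d}$ and $\rho(d)\le(1-p)^{-(a-d)/a}$.
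\end{lemma}

\begin{proof}
Direct expansion gives
\[
(1-p)^2(\rho(d)-1)=q^{-k-d}-q^{-n}-p^2.
\]
The right side is at most $pq^{-d}$, which proves the first bound. It equals $-p^2$ at $d=\ell$ and $-\gamma q^{-n}$ at $d=k$, so $\rho(a)\le1$. Also $\rho(0)=(1-p)^{-1}$. Finally, $\log\rho$ is convex, as its derivative $-\log q/(1+\gamma q^{k+d})$ is increasing in $d$. Interpolating between $0$ and $a$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $m^*=-ab\log q/\log(1-p)$, so that $(1-p)^{m^*}=q^{-ab}$ and $ab\le m^*\le ab(\log q)/p$. Fix $0<\eps<1$. At step $\lceil(1+\eps)m^*\rceil$, the expected number of clear $\ell$-dimensional subspaces is at most $4q^{-\eps ab}=o(1)$ by~\eqref{eq:gauss}. This proves the upper bound.

Now let $m=\lfloor(1-\eps)m^*\rfloor$. For each of the $q^{ab}$ matrices $L\in\FF_q^{k\times\ell}$, consider the subspace $S_L=\{(x,Lx):x\in\FF_q^\ell\}$, and let $Z$ count those that are clear at step $m$. Since $\dim(S_L\cap S_{L'})=\ell-\rk(L-L')$,
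\begin{equation}\label{eq:second}
\frac{\ex Z^2}{(\ex Z)^2}=q^{-ab}\sum_{L\in\FF_q^{k\times\ell}}\rho(\rk L)^m.
\end{equation}
We split the sum according to $d=\rk L$, with $D=3\log_qn$.

If $d=a$, then $\rho(d)^m\le1$ by Lemma~\ref{lem:rho}. If $d\ge D$, then the same lemma and $mp\le n^2\log q$ give $\rho(d)^m\le\exp(4mpn^{-3})=1+O(1/n)$. So these terms together contribute at most $1+o(1)$ to~\eqref{eq:second}.

Suppose that $d<\min\{a,D\}$. Lemma~\ref{lem:rho} gives $\rho(d)^m\le q^{(1-\eps)b(a-d)}$. A matrix of rank $d$ is the product of a $k\times d$ matrix and a $d\times\ell$ matrix, so there are at most $q^{dn}$ of them. Their contribution to~\eqref{eq:second} is at most
\[
q^{dn-ab+(1-\eps)b(a-d)}=q^{da-\eps b(a-d)}\le q^{(a-d)(D(D+1)-\eps n/2)}\le q^{-\eps n/4}
\]
for large $n$, where we used $a\le(d+1)(a-d)$ and $b\ge n/2$. There are at most $D+1$ such values of $d$. Hence~\eqref{eq:second} is at most $1+o(1)$, and a.a.s.\ $Z>0$. This proves that a.a.s.\ $\tcrt\sim m^*$.

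Finally, let $\ell\ge\log_qn+\log_q\log n+\omega(1)$. Then $p\sim q^{-k}$, so $\log(1-p)\sim\log(1-q^{-k})$. The expected number of zero columns in the first $2m^*$ steps is at most $2m^*q^{-n}=O(n\ell q^{-\ell})=o(1)$. The second assertion follows.
\end{proof}

\end{document}
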